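# A short proof of the Shelah–Zapletal theorem on embeddings of Cohen algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Shelah and Zapletal proved it consistent, relative to ZFC, that every complete Boolean algebra of uniform density $\aleph_1$ contains the Cohen algebra $\mathbb C(\aleph_1)$ as a complete subalgebra. We give a short proof without models as side conditions. Every iterand is either $\sigma$-closed or c.c.c., and the main step is a compactness argument in a Stone space.

## 1. Introduction

Let $\mathrm{Fn}(X)$ be the poset of finite partial functions from $X$ to $2$, and let $\mathbb C(\aleph_1)$ be the completion of $\mathrm{Fn}(\omega_1)$. A Boolean algebra $B$ has *uniform density* $\aleph_1$ if, for every nonzero $b$, the least size of a dense subset of $B{\restriction}b$ is $\aleph_1$.

**Theorem** (Shelah–Zapletal [5]). *If ZFC is consistent, then so is ZFC + $2^{\aleph_0}=\aleph_2$ + "every complete Boolean algebra of uniform density $\aleph_1$ has a complete subalgebra isomorphic to $\mathbb C(\aleph_1)$".*

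**Previous work.** Zapletal [7] showed that, consistently, every nontrivial forcing of size $\aleph_1$ adds one Cohen real. He asked about $\aleph_1$ Cohen reals, and showed that $\mathrm{MA}_{\aleph_1}$ does not suffice for this.

The Theorem answers his question, and the proof in [5] is the only one I know of. It reduces the problem to adding a dense "almost avoidable" set. That set is forced by finite conditions carrying coherent systems of isomorphic elementary submodels. Properness requires a $\sigma$-ideal generated by "small" sets, a proof that this ideal is nontrivial, an iterated non-smallness argument, and the projection and amalgamation of systems of models. A further amalgamation is needed for the chain condition of the iteration.

**What is new.** We prove the full Theorem without any of that machinery, using three short lemmas in its place.

* Lemma 1 isolates a property of dense sets, *goodness*, under which a simple c.c.c. poset thins the set to an avoidable one.
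* Lemma 2 constructs a good set in ZFC when the Stone space is separable.
* Lemma 3 treats nowhere separable Stone spaces. After $\aleph_1$ Cohen reals have been added, the natural $\sigma$-closed forcing adds a good set.

The main saving comes from avoiding points instead of small sets. Missing a point is preserved by finite unions, and finite tuples of points form a compact space.

**What is borrowed.** Avoidable sets, and the passage from them to an embedding, are from [5]. Section 4 reproves that passage. The separable case was also handled by c.c.c. forcing in [5, Theorem 8].

The pattern "Cohen, then $\sigma$-closed, then c.c.c." is classical; compare Todorčević [6]. Zapletal [7] used it for trees. Our $\sigma$-closed poset is his with ultrafilters in place of branches, and Lemma 6 follows his verification of the p.i.c. The Cohen real in Lemma 3 is used as in Dow's work on indestructible Lindelöf spaces [1]. The recursion in Lemma 2 is a standard left-separation argument; compare [3].

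Beyond textbook forcing, the proof quotes only Shelah's general iteration theorem, stated in Section 5. That theorem is also used in [5].

## 2. Good sets and avoidable sets

Stronger conditions are smaller, and forcing orders may be preorders.

We identify a Boolean algebra $A$ with the algebra of clopen subsets of its Stone space $K_A$, and write $A^+=A\setminus\{\emptyset\}$. A set $D\subseteq A^+$ is *dense* if every $p\in A^+$ contains a member of $D$. In a forcing extension we keep the same algebra $A$. Its Stone space may gain points, but old ultrafilters remain points.

Call $A$ *uniform* if $|A|=\aleph_1$ and $A$ has uniform density $\aleph_1$. For algebras with underlying set $\omega_1$, uniformity is absolute between a model and any extension with the same $\omega_1$, because countable subsets of $\omega_1$ are bounded. **In Sections 2–4, $A$ is a uniform algebra.** Thus a dense set has uncountably many members below each $p\in A^+$.

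A dense set $D$ is **avoidable** if for each $p\in A^+$ there is a finite $T_p\subseteq D$ such that no finite subfamily of $D\setminus T_p$ covers $p$. These are the dense almost avoidable sets of [5].

Say that $e\in A$ **spares** $W\subseteq A^+$ if $w\setminus e\ne\emptyset$ for every $w\in W$. A **block sequence** of $D$ is a sequence $\langle e_\xi:\xi<\omega_1\rangle$ with $e_\xi=\bigcup b_\xi$, where the $b_\xi$ are finite, possibly empty, subsets of $D$, no two of which have a common member.

A dense set $D$ is **good** if:

* **(G1)** every $p\in A^+$ contains a point that lies in only countably many members of $D$;
* **(G2)** for every block sequence $\langle e_\xi\rangle$ of $D$ there is $\delta<\omega_1$ such that every finite $W\subseteq A^+$ is spared by some $e_\eta$ with $\eta<\delta$.

Choosing a point as in (G1) inside each $w\in W$, we see that (G1) implies:

* **(†)** every countable $W\subseteq A^+$ is spared by all but countably many members of $D$, and by all but countably many terms of any block sequence of $D$.

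**Lemma 1.** *If $D$ is good, then there is a c.c.c. poset $Q(D)$ of size $\aleph_1$ that adds an avoidable set $D^*\subseteq D$.*

*Proof.* Conditions are pairs $(F,W)$ of finite sets $F\subseteq D$ and $W\subseteq A^+$. Put $(F',W')\le(F,W)$ if $F'\supseteq F$ and each $w\in W$ contains some $w'\in W'$ that is disjoint from $\bigcup(F'\setminus F)$. This relation is reflexive and transitive.

*Chain condition.* Let $(F_\xi,W_\xi)$, $\xi<\omega_1$, be conditions. We may assume that the $F_\xi$ form a $\Delta$-system with root $F$. Then the sets $e_\xi=\bigcup(F_\xi\setminus F)$ form a block sequence. Take $\delta$ as in (G2). By (†), choose $\xi\ge\delta$ such that $e_\xi$ spares $\bigcup_{\eta<\delta}W_\eta$. By (G2), choose $\eta<\delta$ such that $e_\eta$ spares $W_\xi$. Then
$$\bigl(F_\eta\cup F_\xi,\ \{w\setminus e_\xi:w\in W_\eta\}\cup\{w\setminus e_\eta:w\in W_\xi\}\bigr)$$
extends both $(F_\eta,W_\eta)$ and $(F_\xi,W_\xi)$.

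Let $D^*$ be the union of the first coordinates of the conditions in the generic filter.

*Density.* Given $(F,W)$ and $p\in A^+$, by (†) some $d\in D$ below $p$ spares $W$. Then $(F\cup\{d\},\{w\setminus d:w\in W\})$ extends $(F,W)$. So $D^*$ is dense.

*Avoidability.* Let $p\in A^+$. We can always add $p$ to the second coordinate of a condition, so the filter contains some $(F,W)$ with $p\in W$. Put $T_p=F$. If $b\subseteq D^*\setminus F$ is finite, the filter contains some $(F',W')\le(F,W)$ with $b\subseteq F'$. Hence $p$ contains a nonempty $w'$ disjoint from $\bigcup b$. ∎

## 3. Obtaining good sets

**Lemma 2.** *If $K_A$ is separable, then $A$ has a good set.*

*Proof.* Enumerate $A^+=\{p_\alpha:\alpha<\omega_1\}$. Recursively, let $A_\alpha$ be the countable subalgebra generated by $\{p_\beta,d_\beta:\beta<\alpha\}$. Use uniformity to choose $d_\alpha\in A^+$ below $p_\alpha$ that contains no member of $A_\alpha^+$. The set $D=\{d_\alpha:\alpha<\omega_1\}$ is dense.

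If $\alpha<\beta_1<\dots<\beta_n$, then $p_\alpha\setminus(d_{\beta_1}\cup\dots\cup d_{\beta_n})\neq\emptyset$. Indeed, by induction $p_\alpha\setminus(d_{\beta_1}\cup\dots\cup d_{\beta_{n-1}})$ belongs to $A_{\beta_n}^+$, so it is not contained in $d_{\beta_n}$. By compactness, $p_\alpha$ has a point lying in no $d_\beta$ with $\beta>\alpha$. This proves (G1).

For (G2), fix a block sequence $\langle e_\xi\rangle$ and a countable dense $Y\subseteq K_A$. Choose $\delta<\omega_1$ so that every finite subset of $Y$ that is disjoint from some $e_\xi$ is disjoint from some $e_\eta$ with $\eta<\delta$. Let $W\subseteq A^+$ be finite. By (†), some $e_\xi$ spares $W$. Pick a point of $Y$ in $w\setminus e_\xi$ for each $w\in W$. Some $e_\eta$ with $\eta<\delta$ misses all these points, and therefore spares $W$. ∎

For the other case, let $S(A)$ consist of the pairs $(s,Y)$ of countable sets $s\subseteq A^+$ and $Y\subseteq K_A$. Put $(s',Y')\le(s,Y)$ if $s'\supseteq s$, $Y'\supseteq Y$, and every member of $s'\setminus s$ is disjoint from $Y$. Coordinatewise unions show that $S(A)$ is $\sigma$-closed.

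**Lemma 3.** *Let $A\in V$, and let $g$ be $\mathrm{Fn}(\omega_1)$-generic over $V$. Suppose that in $V[g]$ no nonempty clopen subset of $K_A$ is separable. Then $S(A)$, computed in $V[g]$, adds a good set over $V[g]$.*

*Proof.* Work in $V[g]$, and let $K$ be the Stone space of $A$ in this model. Let $\dot D$ name the union of the first coordinates of the conditions in the generic filter.

Given $(s,Y)$ and $p\in A^+$, the set $Y\cap p$ is not dense in $p$. So some $d\in A^+$ below $p$ misses $Y$, and $d$ can be added to $s$. Thus $\dot D$ is forced to be dense.

Any $x\in K$ can be added to $Y$. The resulting condition forces that all members of $\dot D$ containing $x$ belong to $s$. So it is forced that
$$\text{every }x\in K\text{ lies in only countably many members of }\dot D. \tag{1}$$
In particular, (G1) is forced.

Now suppose that $r$ forces $\langle\dot e_\xi:\xi<\omega_1\rangle$ to be a block sequence of $\dot D$. We find an extension of $r$ that forces the conclusion of (G2) for this sequence.

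Fix $r'\le r$ and $n\geq1$. For each $(x_1,\dots,x_n)\in K^n$, by (1) the condition $r'$ forces that some $\dot e_\xi$ misses $x_1,\dots,x_n$. So there are $r''\le r'$, $\xi<\omega_1$ and $e\in A$ such that
$$r''\Vdash\dot e_\xi=e\qquad\text{and}\qquad(x_1,\dots,x_n)\in(K\setminus e)^n.$$
By compactness, finitely many of these open sets $(K\setminus e)^n$ cover $K^n$.

Apply this observation recursively, starting from $r_\emptyset=r$ and listing each finite cover with repetitions. For nonempty $\sigma\in\omega^{<\omega}$ we obtain conditions $r_\sigma$, ordinals $\xi_\sigma<\omega_1$ and elements $e_\sigma\in A$ with $r_\sigma\Vdash\dot e_{\xi_\sigma}=e_\sigma$, such that for every $\sigma\in\omega^{<\omega}$:

* (a) $r_{\sigma^\frown i}\le r_\sigma$ for all $i<\omega$;
* (b) every subset of $K$ of size at most $|\sigma|+1$ is disjoint from some $e_{\sigma^\frown i}$.

For each finite $W\subseteq A^+$, the set
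$$E_W=\{\sigma\neq\emptyset: e_\sigma\text{ spares }W\}$$
is dense in $\omega^{<\omega}$. To see this, extend a given $\sigma$ to length at least $|W|$, pick a point in each $w\in W$, and apply (b).

The function $\sigma\mapsto e_\sigma$ is a countable subset of $\omega^{<\omega}\times A\in V$. By the c.c.c., it belongs to $V[g{\restriction}\alpha]$ for some $\alpha<\omega_1$. Since $A$ and all its finite subsets are in $V$, *every* $E_W$ belongs to $V[g{\restriction}\alpha]$. In $V[g]$, take $f\in\omega^\omega$ Cohen generic over $V[g{\restriction}\alpha]$. Each $E_W$ contains an initial segment of $f$.

Let $r^*$ be a lower bound of $\langle r_{f\restriction n}:n<\omega\rangle$, and let $\delta<\omega_1$ exceed every $\xi_{f\restriction n}$, $n\ge 1$. Then $r^*\le r$ forces that every finite $W\subseteq A^+$ is spared by some $\dot e_\eta$ with $\eta<\delta$. ∎

## 4. From an avoidable set to an embedding

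Given a sequence $\langle c_\gamma:\gamma<\omega_1\rangle$ in a Boolean algebra $B$ and $h\in\mathrm{Fn}(\omega_1)$, write
$$c_h=\bigwedge_{h(\gamma)=1}c_\gamma\ \wedge\bigwedge_{h(\gamma)=0}-c_\gamma .$$
Call the sequence **almost independent** if for every $p\in B^+$ there is a finite $t_p\subseteq\omega_1$ such that $p\wedge c_h\ne0$ for all $h\in\mathrm{Fn}(\omega_1\setminus t_p)$. It suffices to check this for a dense set of $p$.

The statement "the completion of $A$ contains an almost independent sequence" persists to extensions with the same $\omega_1$. Indeed, the old completion is a dense subalgebra of the new one, and the definition uses only finite Boolean operations.

**Lemma 4.** *If $D\subseteq A^+$ is avoidable, then $\mathrm{Fn}(D)$ forces that the completion of $A$ contains an almost independent sequence.*

*Proof.* List the pairs $(p,\gamma)\in A^+\times\omega_1$ in order type $\omega_1$, and assign to each pair a previously unused member of $D$ below $p$. For each $\gamma$, the elements assigned to the pairs $(p,\gamma)$ form a dense set, which contains a maximal antichain $I_\gamma$ of $A$. No two of the $I_\gamma$ have a common member.

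For the generic function $g:D\to2$, put
$$c_\gamma=\bigvee\{d\in I_\gamma:g(d)=1\}.$$
For $p\in A^+$, let $t_p=\{\gamma:I_\gamma\cap T_p\ne\emptyset\}$. This set is finite.

Fix $h\in\mathrm{Fn}(\omega_1\setminus t_p)$ and a condition $g_0\in\mathrm{Fn}(D)$. By avoidability, $p\setminus\bigcup(\operatorname{dom}g_0\setminus T_p)$ is nonempty. Shrink it to some $q\in A^+$ that lies below a member $d_\gamma$ of $I_\gamma$ for each $\gamma\in\operatorname{dom}h$.

The $d_\gamma$ are distinct. They are not in $T_p$, since $\gamma\notin t_p$. They are not in $\operatorname{dom}g_0\setminus T_p$, since they contain $q$. We may therefore extend $g_0$ by $d_\gamma\mapsto h(\gamma)$, and this extension forces $q\le p\wedge c_h$. ∎

**Lemma 5.** *If a complete Boolean algebra $B$ contains an almost independent sequence, then $\mathbb C(\aleph_1)$ embeds completely into $B$.*

*Proof.* Let $X=\omega_1\setminus t_{1_B}$. The map $h\mapsto c_h$ sends $\mathrm{Fn}(X)$ into $B^+$ and preserves order and incompatibility. It remains to show that it preserves maximal antichains.

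Let $E\subseteq\mathrm{Fn}(X)$ be a maximal antichain, let $p\in B^+$, and put $t=t_p\cap X$. For each $k:t\to2$, the set of $h\in\mathrm{Fn}(X\setminus t)$ such that $h\cup k$ extends a member of $E$ is dense and open. Choose $h$ in all of these finitely many sets. Since $p\wedge c_h\ne0$ and $c_h=\bigvee_k c_{h\cup k}$, we have $p\wedge c_e\neq0$ for some $e\in E$. ∎

## 5. The iteration

Call a poset $R$ *symmetric* if the following holds for all sufficiently large regular $\lambda$.

> Let $N_0,N_1\prec H_\lambda$ be countable with $R\in N_0\cap N_1$, let $\pi:N_0\to N_1$ be an isomorphism with $\pi(R)=R$, and let $r\in R\cap N_0$. Then some $(N_0,R)$-generic condition $q\le r,\pi(r)$ forces that, for all $u\in R\cap N_0$, we have $u\in\dot G$ if and only if $\pi(u)\in\dot G$.

Taking $\pi$ to be the identity shows that symmetric posets are proper. Shelah's $\aleph_2$-p.i.c. [4, VIII.2.1] makes the same demand, but only of special triples $(N_0,N_1,\pi)$. In those, $\pi$ is the identity on $N_0\cap N_1$, and for some $i<j<\omega_2$ we have $i\in N_0$, $\pi(i)=j$, $N_0\cap\omega_2\subseteq j$ and $N_0\cap i=N_1\cap j$. So symmetric posets have the $\aleph_2$-p.i.c.

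**Iteration theorem** (Shelah [4, III §3 and VIII §2]). *Assume CH. A countable support iteration of length at most $\omega_2$, whose iterands are forced to be proper and to have the $\aleph_2$-p.i.c., is proper and has the $\aleph_2$-c.c.*

**Lemma 6.** *Every c.c.c. poset on a subset of $\omega_1$ is symmetric. If $A$ has underlying set $\omega_1$, then $S(A)$ is symmetric.*

*Proof.* The map $\pi$ restricts to an isomorphism between the transitive sets $N_0\cap H_{\omega_1}$ and $N_1\cap H_{\omega_1}$. So it fixes every hereditarily countable member of $N_0$. In the c.c.c. case, every condition is $(N_0,R)$-generic, and $q=r$ works.

For $S(A)$, choose a descending sequence of conditions $r_n=(s_n,Y_n)\in N_0$, with $r_0=r$, that meets every dense set in $N_0$. The sequence $\pi(r_n)=(s_n,\pi(Y_n))$ is also descending, and has the same first coordinates. Hence
$$q=\Bigl(\bigcup_n s_n,\ \bigcup_n\bigl(Y_n\cup\pi(Y_n)\bigr)\Bigr)$$
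is a lower bound of both sequences. It is $(N_0,S(A))$-generic. For each $u\in S(A)\cap N_0$, some $r_n$ either extends $u$ or is incompatible with $u$, and $\pi(r_n)$ stands in the same relation to $\pi(u)$. So $q$ decides "$u\in\dot G$" and "$\pi(u)\in\dot G$" in the same way. ∎

**Proof of the Theorem.** Start with GCH. We define a countable support iteration $\langle P_\alpha:\alpha\le\omega_2\rangle$ in consecutive rounds of four steps. At the start of each round, a bookkeeping function supplies a uniform algebra $A$ with underlying set $\omega_1$. (If the object supplied is not of this kind, use a free algebra on $\aleph_1$ generators.)

1. Force with $\mathrm{Fn}(\omega_1)$.
2. If some $p\in A^+$ is now a separable subset of $K_A$, fix such a $p$ and force trivially. Otherwise put $p=1_A$ and force with $S(A)$. By Lemma 2 or Lemma 3, the uniform algebra $A{\restriction}p$ then has a good set $D$.
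3. Force with $Q(D)$. By Lemma 1, this adds an avoidable set $D^*$ in $A{\restriction}p$.
4. Force with $\mathrm{Fn}(D^*)$. By Lemma 4, the completion of $A{\restriction}p$ now contains an almost independent sequence.

The c.c.c. iterands have size at most $\aleph_1$, and we use copies of them on subsets of $\omega_1$. By Lemma 6 and the iteration theorem, every $P_\alpha$ with $\alpha\le\omega_2$ is proper and $\aleph_2$-c.c. So cardinals are preserved.

The counting is the usual one. Inductively $|P_\alpha|\le\aleph_2$, so $P_\alpha$ forces $2^{\aleph_1}=\aleph_2$, and the next iterand has size at most $\aleph_2$. Up to forced equality there are then at most $\aleph_2^{\aleph_1}=\aleph_2$ names for its conditions, and we keep one from each class. Since $\aleph_2^{\aleph_0}=\aleph_2$, countable supports preserve the bound at limits.

By the $\aleph_2$-c.c., every subset of $\omega_1$ in the final model appears at an earlier stage, and each stage has only $\aleph_2$ nice names for such subsets. We can therefore arrange the bookkeeping so that every Boolean algebra on $\omega_1$ in the final model is supplied at the start of some round. Cohen reals are added cofinally often, so the final model satisfies $2^{\aleph_0}=\aleph_2$.

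In the final model, let $B$ be a complete Boolean algebra of uniform density $\aleph_1$, and let $b\in B^+$. Take a dense subalgebra $A$ of $B{\restriction}b$ of size $\aleph_1$, and identify it with an algebra on $\omega_1$. It is uniform, so it was also uniform when it was supplied. The almost independent sequence added in that round persists to the final model. By Lemma 5, there are a nonzero $p\le b$ and a complete embedding $j_p:\mathbb C(\aleph_1)\to B{\restriction}p$.

Since $b$ was arbitrary, there is a maximal antichain $I\subseteq B$ of such elements $p$. As $B\cong\prod_{p\in I}B{\restriction}p$, the map
$$c\longmapsto\bigvee_{p\in I}j_p(c)$$
is a complete embedding of $\mathbb C(\aleph_1)$ into $B$. ∎

## 6. Forcing axioms

The same lemmas give the two corollaries of [5]. Let $B$ be complete of uniform density $\aleph_1$, and let $A$ be a dense subalgebra of size $\aleph_1$.

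*Under $\mathrm{MA}_{\aleph_1}$, if $B$ is c.c.c., then $\mathbb C(\aleph_1)$ embeds completely into $B$.* Under $\mathrm{MA}_{\aleph_1}$, a c.c.c. algebra of size $\aleph_1$ has a separable Stone space [2], so Lemma 2 gives a good set. The proofs of Lemmas 1 and 4 need only filters meeting $\aleph_1$ dense sets in c.c.c. posets. Now apply Lemma 5.

*Under PFA, $\mathbb C(\aleph_1)$ embeds completely into $B$.* Steps 1–3 form a proper forcing that adds an avoidable set $D^*$ to some $A{\restriction}p$. Take a filter that decides $p$ and, for every nonzero $q\le p$ in $A$, decides $T_q$ and a member $d_q\le q$ of $D^*$. Then $D=\{d_q:0<q\le p\}$ is avoidable in $V$, as witnessed by the sets $T_q\cap D$. Apply Lemmas 4 and 5 as in the previous paragraph. This works below every nonzero element of $B$, so we can combine the embeddings along a maximal antichain as before.
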